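\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks,citecolor=magenta,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\divg}{div}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Weinstock inequality via the divergence theorem]{Weinstock inequality in hyperbolic space\\ via the divergence theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we give a short proof of the theorem of Gu, Li and Wan that geodesic balls uniquely maximize the first non-zero Steklov eigenvalue among star-shaped mean convex domains in $\HH^n$ with given boundary area. The proof rests on the divergence theorem, applied inside and outside the domain, and is the same in every dimension. It uses no curvature flow, no mass transplantation and no isoperimetric inequality.
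\end{abstract}

\maketitle

\section{Introduction}\label{sec-1}

A classical problem of spectral geometry is to find the domains that optimize an eigenvalue under a geometric constraint. Here we consider the Steklov problem \cite{Ste02} on a bounded Lipschitz domain $\Omega$ with boundary $\Sigma$ and outward unit normal $\nu$,
\[
\Delta u=0\quad\text{in }\Omega,\qquad \frac{\partial u}{\partial\nu}=\sigma u\quad\text{on }\Sigma .
\]
Its eigenvalues are $0=\sigma_0<\sigma_1(\Omega)\le\sigma_2(\Omega)\le\cdots$, and
\begin{equation}\label{eq-rayleigh}
\sigma_1(\Omega)=\min\left\{\frac{\int_\Omega|\nabla u|^2dv}{\int_\Sigma u^2d\mu}:\ u\in H^1(\Omega),\ u|_\Sigma\not\equiv0,\ \int_\Sigma u\,d\mu=0\right\}.
\end{equation}
The survey \cite{CGGS24} gives a broad account of the subject.

Weinstock \cite{Wei54} showed that the disk has the largest $\sigma_1$ of all simply connected plane domains with the same perimeter. In $\mathbb{R}^n$ with $n\ge3$, the analogous statement fails for contractible domains, by work of Fraser and Schoen \cite{FS19}. It was proved for convex domains by Bucur, Ferone, Nitsch and Trombetti \cite{BFNT21}, and for star-shaped mean convex domains by Kwong and Wei \cite{KW23}. Both proofs use the inverse mean curvature flow (IMCF).

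In the hyperbolic space $\HH^n$, Binoy and Santhanam \cite{BS14} solved the problem with prescribed volume. The problem for convex domains with prescribed boundary area was posed in \cite[Open Question 4.27]{CGGS24}. Gu, Li and Wan solved it in the star-shaped mean convex class, first for $n\ge4$ \cite{GLW25} and then for $n\ge3$ \cite{GLW26}, with separate computations for $n=3$, $n=4$ and $n\ge5$. Sun, Wang and Wang \cite{SWW26} also settled the case $n=3$. They start from the IMCF estimate of \cite{GLW25} and treat all $n\ge3$ together by a one-crossing argument. Gao, Wei and Zhou \cite{GWZ26} extended the result to smooth outward-minimizing domains by means of the weak IMCF. Each of these proofs combines a monotone quantity along the flow with mass transplantation and the isoperimetric inequality.

In this paper, we prove the main theorem of \cite{GLW26} without any of these three tools. The argument also allows $n=2$ and allows the mean curvature to vanish.

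\begin{thm}\label{main thm}
Let $\Omega\subset\HH^n$, $n\ge2$, be a smooth bounded domain whose boundary is star-shaped and has mean curvature $H\ge0$. If $\Omega^*$ is a geodesic ball with $|\partial\Omega^*|=|\partial\Omega|$, then
\begin{equation}\label{eq-main}
\sigma_1(\Omega)\le\sigma_1(\Omega^*),
\end{equation}
with equality exactly when $\Omega$ is a geodesic ball.
\end{thm}

The hypotheses on the boundary enter at a single step. A change in that step gives the hyperbolic theorem of \cite{GWZ26}, and covers non-smooth convex domains without approximation.

\begin{cor}\label{cor-outward}
The conclusion of Theorem \ref{main thm} holds for every bounded Lipschitz domain $\Omega\subset\HH^n$ such that
\begin{equation}\label{eq-outward}
|\partial\Omega|\le|\partial(\Omega\cup B)|\qquad\text{for all geodesic balls }B.
\end{equation}
In particular, it holds for bounded outward-minimizing Lipschitz domains and for all bounded convex domains.
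\end{cor}

We use the test functions of \cite{BS14}, as do the hyperbolic proofs above. The new step is the estimate of their Rayleigh quotient. We write their total energy density as $\divg(\varphi\partial_r)+f'$, where $\varphi$ and $f$ are radial, $\varphi\ge0$, and $f$ is non-decreasing and vanishes at the radius of $\Omega^*$. The boundary integrals of $\varphi$ and of the positive part of $f$ are estimated by the divergence theorem in $\Omega$. That of the negative part of $f$ is estimated by the divergence theorem in $\HH^n\setminus\Omega$. The quantity $\int_\Sigma f\,d\mu-\int_\Omega f'dv$ which is controlled in this way is familiar from the three-term inequalities of Gir\~ao and Rodrigues \cite{GR20} and of \cite{KW23}, where it is studied along the IMCF.

Together with an argument of Verma \cite{Ver21}, the same estimate recovers the harmonic mean inequality of \cite{GLW25,GLW26,SWW26}.

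\begin{cor}\label{cor-harmonic}
Under the hypotheses of Theorem \ref{main thm} or of Corollary \ref{cor-outward},
\[
\sum_{i=1}^{n-1}\frac1{\sigma_i(\Omega)}\ge\frac{n-1}{\sigma_1(\Omega^*)},
\]
with equality exactly when $\Omega$ is a geodesic ball.
\end{cor}

Section \ref{sec-2} recalls the test functions and proves the exterior estimate. Section \ref{sec-3} contains the one lemma on radial functions that we need. In Section \ref{sec-4} we prove Theorem \ref{main thm}, and afterwards the two corollaries.

\section{Preliminaries}\label{sec-2}

Throughout, $m=n-1$ and $\lambda(r)=\sinh r$. In polar coordinates $(r,\theta)$ about a point $O$, the metric of $\HH^n$ is $dr^2+\lambda^2g_{\mathbb{S}^{n-1}}$. We write $B(t)$ for the open ball of radius $t$ about $O$ and $S(t)$ for its boundary. Areas are $(n-1)$-dimensional Hausdorff measures.

If $a\ge0$ is a locally Lipschitz function of $r$ with $a(0)=0$, then $a\partial_r$ is a locally Lipschitz vector field. Since $\la\partial_r,\nu\ra\le1$, every bounded Lipschitz domain satisfies
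\begin{equation}\label{eq-interior}
\int_\Sigma a\,d\mu\ge\int_\Omega\divg(a\partial_r)\,dv,\qquad\text{where}\quad \divg(a\partial_r)=a'+m\frac{\lambda'}{\lambda}a\ge a'.
\end{equation}

\subsection{The Steklov problem on geodesic balls}

Set
\[
g(r)=\frac{|B(r)|}{|S(r)|}=\frac1{\lambda^m(r)}\int_0^r\lambda^m(t)\,dt .
\]
This function is positive for $r>0$ and extends to a smooth odd function on $\mathbb{R}$. It satisfies $g'+m\lambda'g/\lambda=1$, and one more differentiation gives
\begin{equation}\label{eq-ode}
\lambda^2g''+m\lambda\lambda'g'=mg .
\end{equation}
Equation \eqref{eq-ode} says that the functions $u_i=g(r)\theta_i$, $1\le i\le n$, are harmonic. We have $\sum_iu_i^2=g^2$ and, using \eqref{eq-ode} for the last equality,
\begin{equation}\label{eq-q}
q:=\sum_{i=1}^n|\nabla u_i|^2=(g')^2+m\frac{g^2}{\lambda^2}=\divg(gg'\partial_r).
\end{equation}
Separation of variables shows that $u_1,\dots,u_n$ span the eigenspace of the first non-zero Steklov eigenvalue of $B(R)$; see \cite{BS14}. Thus
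\begin{equation}\label{eq-ball}
\sigma_1(B(R))=\dots=\sigma_n(B(R))=\frac{g'(R)}{g(R)} .
\end{equation}

\subsection{Center of mass}

The following choice of origin is standard. It goes back to Weinberger \cite{Wei56}, and is used in this form in \cite{BS14}.

\begin{prop}\label{prop-center}
For every bounded Lipschitz domain $\Omega\subset\HH^n$, the origin $O$ can be chosen so that $\int_\Sigma u_i\,d\mu=0$ for all $i$. With this choice,
\begin{equation}\label{eq-test}
\sigma_1(\Omega)\int_\Sigma g^2d\mu\le\int_\Omega q\,dv .
\end{equation}
\end{prop}

\begin{proof}
Let $G(r)=\int_0^rg\,dt$. The function $p\mapsto\int_\Sigma G(d(p,x))\,d\mu(x)$ is $C^1$, because $g(0)=0$. It tends to infinity as $p\to\infty$, because $g(r)\to1/m$ as $r\to\infty$. Take for $O$ a minimum point. The gradient there is $-\int_\Sigma g(r)\theta\,d\mu$, so this vector vanishes. Now apply \eqref{eq-rayleigh} to each $u_i$ and add.
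\end{proof}

\subsection{Star-shaped mean convex domains}

A smooth boundary $\Sigma$ is \emph{star-shaped} if it is a smooth radial graph about some point of $\Omega$, so that each geodesic ray from that point meets $\Sigma$ once and transversally. This point need not be $O$. The mean curvature is $H=\divg_\Sigma\nu$.

The next lemma replaces the flow. Its proof is the classical calibration argument for a mean convex foliation, and the leaves here are the Euclidean dilates of $\Sigma$ in the Poincar\'e ball. The inequality is a functional form of the outward-minimizing property. For star-shaped mean convex domains in $\mathbb{R}^n$, that property is proved in \cite{FM22} using flows.

\begin{lem}\label{lem-exterior}
Let $\Omega$ be as in Theorem \ref{main thm}. Every compactly supported Lipschitz function $b\ge0$ on $\HH^n$ satisfies
\[
\int_\Sigma b\,d\mu\le\int_{\HH^n\setminus\Omega}|\nabla b|\,dv .
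\]
\end{lem}

\begin{proof}
Use the ball model $\{|x|<1\}$ with metric $\rho^{-2}|dx|^2$, where $\rho=(1-|x|^2)/2$, and place the star center at $x=0$. Extend the Euclidean outward unit normal of $\Sigma$ to a smooth field $N$ on $\{x\ne0\}$ that is constant along rays from $0$. Then $X=\rho N$ has hyperbolic length one and equals $\nu$ on $\Sigma$. Since $\la\nabla_\nu X,X\ra=0$, we have $\divg X=H\ge0$ on $\Sigma$.

Let $\divg_0$ be the Euclidean divergence. Then
\[
\divg X=\rho^n\divg_0(\rho^{1-n}N)=\rho\divg_0N+m\,x\cdot N,
\]
and so
\[
\frac{|x|}{\rho}\divg X=|x|\divg_0N+\frac{2m|x|^2}{1-|x|^2}\,\frac{x\cdot N}{|x|}.
\]
The functions $|x|\divg_0N$ and $x\cdot N/|x|$ are constant along rays, and the second is positive by star-shapedness. Hence the right-hand side increases along each ray. It is non-negative where the ray meets $\Sigma$, so $\divg X\ge0$ on $\HH^n\setminus\Omega$. By the divergence theorem,
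\[
\int_\Sigma b\,d\mu=-\int_{\HH^n\setminus\Omega}\big(b\divg X+\la\nabla b,X\ra\big)\,dv\le\int_{\HH^n\setminus\Omega}|\nabla b|\,dv .\qedhere
\]
\end{proof}

\section{Properties of the volume-area ratio $g(r)$}\label{sec-3}

Define
\[
P=mg^2-\lambda^2(g')^2,\qquad \varphi=\frac{P}{m\lambda\lambda'} .
\]
Since $P$ is smooth and $P=O(r^2)$ as $r\to0$, the function $\varphi$ is smooth on $[0,\infty)$ and $\varphi(0)=0$. It is chosen so that
\begin{equation}\label{eq-split}
q=2(g')^2+m\frac{\lambda'}{\lambda}\varphi .
\end{equation}
The first two inequalities below are known; see \cite[Section 3]{GLW26}.

\begin{lem}\label{lem-g}
On $(0,\infty)$ we have
\[
g'>0,\qquad g''<0,\qquad\varphi\ge0,\qquad\varphi'\le2(g')^2 .
\]
In particular, $g'/g$ is strictly decreasing.
\end{lem}

\begin{proof}
The derivative of \eqref{eq-ode} is $\lambda^2g'''+(m+2)\lambda\lambda'g''+2m\lambda^2g'=0$. This equation and \eqref{eq-ode} give
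\begin{equation}\label{eq-three}
(\lambda^mg')'=m\lambda^{m-2}g,\qquad(\lambda^{m+2}g'')'=-2m\lambda^{m+2}g',\qquad P'=2(m-1)\lambda\lambda'(g')^2 .
\end{equation}
The three differentiated functions vanish at $r=0$. Integrating, we obtain in turn $g'>0$, $g''<0$ and $P\ge0$, whence $\varphi\ge0$. Finally, since $P\ge0$ and $\lambda\lambda'$ is increasing,
\[
\varphi'\le\frac{P'}{m\lambda\lambda'}=\frac{2(m-1)}m(g')^2\le2(g')^2 .\qedhere
\]
\end{proof}

\section{The Weinstock inequality}\label{sec-4}

\subsection{The auxiliary function $f$ and an integral inequality}

Given $R>0$, put $B=B(R)$, $\sigma=g'(R)/g(R)$ and
\[
F(r)=2\int_R^r(g')^2dt,\qquad f(r)=F(r)-\varphi(r)+\varphi(R).
\]
By Lemma \ref{lem-g}, $f$ is non-decreasing, and $f(R)=0$. The same lemma shows that $\sigma-g'(t)/g(t)$ has the sign of $t-R$. Therefore
\begin{equation}\label{eq-tangent}
\sigma g^2(r)-\sigma g^2(R)-F(r)=2\int_R^rgg'\Big(\sigma-\frac{g'}g\Big)dt\ge0,
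\end{equation}
with equality only at $r=R$.

\begin{prop}\label{prop-key}
Let $\Omega$ be as in Theorem \ref{main thm}, let $O$ be any point of $\HH^n$, and choose $R$ so that $|S(R)|=|\Sigma|$. Then
\begin{equation}\label{eq-key}
\int_\Omega q\,dv\le\sigma\int_\Sigma g^2d\mu,
\end{equation}
and equality implies $\Omega=B$.
\end{prop}

\begin{proof}
By \eqref{eq-split},
\begin{equation}\label{eq-decomp}
q=\divg(\varphi\partial_r)+f'.
\end{equation}
Let $f_\pm=\max\{\pm f,0\}$. Then $f_+$ vanishes in $B$ and $f_-$ vanishes outside $B$. Applying \eqref{eq-interior} to $\varphi$ and to $f_+$, and Lemma \ref{lem-exterior} to $f_-$, we get
\begin{align}
\int_\Sigma(\varphi+f_+)\,d\mu&\ge\int_\Omega\divg(\varphi\partial_r)\,dv+\int_{\Omega\setminus B}f'dv,\label{eq-plus}\\
\int_\Sigma f_-\,d\mu&\le\int_{B\setminus\Omega}f'dv.\label{eq-minus}
\end{align}
Subtract \eqref{eq-minus} from \eqref{eq-plus}. Since $\int_{\Omega\setminus B}f'-\int_{B\setminus\Omega}f'=\int_\Omega f'-\int_Bf'$ and $\varphi+f=F+\varphi(R)$, identity \eqref{eq-decomp} turns the result into
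\[
\int_\Sigma\big(F+\varphi(R)\big)\,d\mu\ge\int_\Omega q\,dv-\int_Bf'dv .
\]
By \eqref{eq-q} and \eqref{eq-decomp}, $f'=\divg\big((gg'-\varphi)\partial_r\big)$. As $|S(R)|=|\Sigma|$, this gives
\[
\int_Bf'dv=\big(\sigma g^2(R)-\varphi(R)\big)|\Sigma| .
\]
The last two formulas and \eqref{eq-tangent} yield
\[
\int_\Omega q\,dv\le\int_\Sigma\big(F+\sigma g^2(R)\big)\,d\mu\le\sigma\int_\Sigma g^2d\mu .
\]
If equality holds in \eqref{eq-key}, then it holds in \eqref{eq-tangent} on $\Sigma$, so $\Sigma\subset S(R)$. Since $\Sigma$ is closed and $|\Sigma|=|S(R)|$, we conclude that $\Sigma=S(R)$ and $\Omega=B$.
\end{proof}

\subsection{Proof of Theorem \ref{main thm}}

Choose $O$ as in Proposition \ref{prop-center}, and let $R$ be the radius of $\Omega^*$. By \eqref{eq-test}, \eqref{eq-key} and \eqref{eq-ball},
\[
\sigma_1(\Omega)\le\frac{\int_\Omega q\,dv}{\int_\Sigma g^2d\mu}\le\frac{g'(R)}{g(R)}=\sigma_1(\Omega^*).
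\]
Equality in \eqref{eq-main} forces equality in \eqref{eq-key}, and hence $\Omega=B(R)$. Conversely, if $\Omega$ is a geodesic ball, then it is congruent to $\Omega^*$ and equality holds.\qed

\subsection{Proofs of Corollaries \ref{cor-outward} and \ref{cor-harmonic}}

\begin{proof}[Proof of Corollary \ref{cor-outward}]
Apart from \eqref{eq-minus}, the proofs of Proposition \ref{prop-key} and Theorem \ref{main thm} apply to any bounded Lipschitz domain. The boundary of $\Omega\cup B(t)$ lies in $(\Sigma\setminus B(t))\cup(S(t)\setminus\Omega)$, so \eqref{eq-outward} gives $|\Sigma\cap B(t)|\le|S(t)\setminus\Omega|$. By Fubini's theorem,
\[
\int_\Sigma f_-\,d\mu=\int_0^Rf'(t)\,|\Sigma\cap B(t)|\,dt\le\int_0^Rf'(t)\,|S(t)\setminus\Omega|\,dt=\int_{B\setminus\Omega}f'dv,
\]
which is \eqref{eq-minus}.

A domain is outward-minimizing if no bounded set containing it has smaller perimeter, and this implies \eqref{eq-outward}. If $\Omega$ is bounded and convex, then it is Lipschitz, and the nearest point projection onto $\overline\Omega$ is $1$-Lipschitz \cite[Proposition II.2.4]{BH99}. An outward normal ray from any $x\in\Sigma$ meets $\partial(\Omega\cup B)$ and projects to $x$. Thus the image of $\partial(\Omega\cup B)$ contains $\Sigma$, and \eqref{eq-outward} holds again.
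\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-harmonic}]
Since $g''\le0$, equation \eqref{eq-ode} gives $\lambda\lambda'g'\ge g$. Hence $P'\ge(m-1)(g^2)'$ by \eqref{eq-three}. Integration gives $P\ge(m-1)g^2$, that is,
\begin{equation}\label{eq-slope}
\lambda g'\le g .
\end{equation}
Consequently $|\nabla u_i|^2=(g')^2\theta_i^2+(g/\lambda)^2(1-\theta_i^2)\le(g/\lambda)^2\le q/m$. The energies $E_i=\int_\Omega|\nabla u_i|^2dv$ therefore satisfy $E_i\le E/m$, where $E=\sum_iE_i=\int_\Omega q\,dv$.

We now follow \cite{Ver21}. Take $O$ as in Proposition \ref{prop-center}, and let $\psi_j$ be eigenfunctions for $\sigma_j=\sigma_j(\Omega)$, orthonormal on $\Sigma$. By the Gram--Schmidt process, we may rotate the axes so that $\int_\Sigma g\psi_j\theta\,d\mu$ lies in the span of the first $j$ of them, for $1\le j\le m$. Then $u_i$ is orthogonal on $\Sigma$ to $\psi_0,\dots,\psi_{i-1}$, and so $\sigma_i\int_\Sigma u_i^2d\mu\le E_i$. Together with \eqref{eq-key}, this gives
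\[
\frac{E}{\sigma_1(\Omega^*)}\le\int_\Sigma g^2d\mu\le\sum_{i=1}^n\frac{E_i}{\sigma_i}
=\frac E{\sigma_n}+\sum_{i=1}^m\Big(\frac1{\sigma_i}-\frac1{\sigma_n}\Big)E_i\le\frac Em\sum_{i=1}^m\frac1{\sigma_i}.
\]
The equality case follows from Proposition \ref{prop-key} and \eqref{eq-ball}.
\end{proof}

\begin{rmk}
In \cite{GLW26,SWW26}, Theorem \ref{main thm} is deduced from the sharper bound $|\Sigma|\sigma_1(\Omega)\le|S(R)|\sigma_1(B)$, where now $R$ is chosen so that $|B|=|\Omega|$. Our proof does not need this bound, but the method recovers it if one admits two classical facts. The first is the isoperimetric inequality $\tau:=|\Sigma|/|S(R)|\ge1$ \cite{Sch43}. The second is mass transplantation \cite{Wei56}: $\int_\Omega w\,dv\le\int_Bw\,dv$ for non-increasing $w(r)$.

Indeed, $W=q-F'=P/\lambda^2$ satisfies $W'=2m\lambda'\lambda^{-3}\big(\lambda^2(g')^2-g^2\big)\le0$ by \eqref{eq-three} and \eqref{eq-slope}. Hence $q=W+2(g')^2$ is also non-increasing, and
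\[
E=\int_\Omega q\,dv\le E_0:=\int_Bq\,dv=\sigma g^2(R)|S(R)|.
\]
Use \eqref{eq-tangent}, then \eqref{eq-interior} for $F_+$ and Lemma \ref{lem-exterior} for $F_-$, and then mass transplantation for $W$:
\[
\sigma\int_\Sigma g^2d\mu-\tau E_0\ge\int_\Sigma F\,d\mu\ge\int_\Omega F'dv-\int_BF'dv\ge E-E_0\ge\tau(E-E_0).
\]
Thus $\tau E\le\sigma\int_\Sigma g^2d\mu$, and Proposition \ref{prop-center} gives $\tau\sigma_1(\Omega)\le\sigma_1(B)$.
\end{rmk}

\end{document}
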